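# Well-quasi-ordering of skew-symmetric or symmetric matrices of unbounded rank-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oum proved that skew-symmetric or symmetric matrices of bounded rank-width over a finite field are well-quasi-ordered by Schur complements and principal submatrices, and asked whether the bound on rank-width is needed. We do not settle this question. We prove the conclusion for matrices assembled from pieces of bounded rank-width along an arbitrary hypergraph, provided that the pieces can be turned into plain connections between their attachments. These matrices have unbounded rank-width and lie in no proper minor-closed class. The theorem contains both Oum's theorem and the well-quasi-ordering of graphic matroids.

## 1. Introduction

Let $\mathbb F$ be a finite field. If a square matrix $M$ has the block form $\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$ with $A$ a nonsingular principal submatrix, possibly empty, then the *Schur complement* of $A$ is $(M/A)=D-CA^{-1}B$. We write $M'\preceq M$ if $M'$ is isomorphic to a principal submatrix of some $(M/A)$.

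Oum [7] showed that $\preceq$ is a well-quasi-ordering of the skew-symmetric or symmetric matrices over $\mathbb F$ of rank-width at most $k$. He asked whether this remains true without the bound $k$.

**This paper falls short of answering that question.** We remove the bound on rank-width only under an additional hypothesis.

Think of a matrix as an electrical circuit in which *gadgets* are joined at common nodes, called *hubs*. We call the matrix *$k$-assembled* if each gadget has width at most $k$, meets at most $k$ hubs, and can be reduced to any required pattern of short circuits between its hubs. We also allow $k$ apex nodes and $k$ exceptional gadgets. The hypergraph formed by the hubs and gadgets is arbitrary. The exact definitions are in Sections 3 and 5.

**Theorem 5.2.** *Let $\mathbb F$ be a finite field and $k$ a constant. Every infinite sequence $M_1,M_2,\ldots$ of $k$-assembled skew-symmetric or symmetric matrices over $\mathbb F$ has a pair $i<j$ with $M_i\preceq M_j$.*

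The theorem applies to the following classes.

- Matrices of bounded rank-width, which consist of a single gadget. This is Oum's theorem.
- Cycle matroids of all graphs, with $\mathbb F$-represented matroids of bounded branch-width attached along cliques of bounded size. This contains the theorem of Robertson and Seymour [8] for graphic matroids and that of Geelen, Gerards, and Whittle [4] for bounded branch-width.
- A class of sparse matrices which contains every skew-symmetric or symmetric matrix over $\mathbb F$ under $\preceq$.
- Bipartite graphs of maximum degree three whose vertices of degree three are pairwise at distance at least three, under pivot-minors. Every bipartite graph is a pivot-minor of such a graph.

The proof is a transfer argument. It combines Oum's labeled theorem with the hypergraph theorem of Robertson and Seymour [9]. Most of its depth lies in those two results, and it gives no new proof of either.

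Our free gadgets are a linear version of the free patches of Robertson and Seymour. Our treatment of switches imitates their derivation of the immersion theorem in [9]. Describing circuits by Lagrangian subspaces is standard; see Baez and Fong [1].

Among related results, Kanté [6] extended Oum's theorem to $\sigma$-symmetric matrices, and Cavallaro, Kawarabayashi, and Kreutzer [3] proved a theorem for Eulerian digraphs. Both assume bounded width. Geelen, Gerards, and Whittle have announced that all $\mathbb F$-representable matroids are well-quasi-ordered (see [5]). That would cover our matroid corollary, but it does not concern general symmetric or skew-symmetric matrices. The case of pivot-minors of all graphs is discussed in [2].

Section 2 states the results we use. Section 3 introduces networks of chain-groups and Section 4 proves that they are well-quasi-ordered. Section 5 passes to matrices, and Section 6 treats matroids and graphs.

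## 2. Preliminaries

### 2.1. Matrices

A skew-symmetric matrix has zero diagonal, also in characteristic two. For a $V\times V$ matrix $M$, we write $M[X,Y]$ for its $X\times Y$ submatrix and $M[X]$ for $M[X,X]$.

Consider a subcubic tree whose leaves are the elements of $V$. Each edge splits $V$ into two sets $X$ and $V\setminus X$, and its width is $\operatorname{rank}M[X,V\setminus X]$. The *rank-width* of $M$ is the least $k$ such that some tree has all widths at most $k$. Adding one index to $M$ increases the rank-width by at most one.

### 2.2. Lagrangian chain-groups

A *chain* on $V$ is a map $f:V\to\mathbb F^2$. We write $f(v)=(c_f(v),p_f(v))$ and call the two coordinates the *current* and the *potential*. A *chain-group* is a subspace of the space of chains.

Fix a sign $\varepsilon\in\{+1,-1\}$. A chain-group $N$ is *Lagrangian* if $\dim N=|V|$ and
$$\sum_{v\in V}\bigl(c_f(v)p_g(v)+\varepsilon\,p_f(v)c_g(v)\bigr)=0\qquad\text{for all }f,g\in N.$$

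To *delete* $X\subseteq V$, take the chains with potential zero on $X$ and restrict them to $V\setminus X$. To *contract* $X$, do the same with the chains having current zero on $X$. A *minor* arises from deletions and contractions. Minors of Lagrangian chain-groups are Lagrangian [7].

The *branch-width* of $N$ is defined like rank-width, using the function
$$\lambda_N(X)=|X|-\dim\{f\in N: f\text{ vanishes outside }X\}.$$
A *simple isomorphism* is a renaming of the elements.

For a symmetric matrix $M$ with $\varepsilon=-1$, or a skew-symmetric matrix $M$ with $\varepsilon=+1$, let
$$N(M)=\{f: c_f=p_fM\},$$
where $c_f$ and $p_f$ are row vectors. This chain-group is Lagrangian, and its branch-width equals the rank-width of $M$ [7].

*Swapping* at an element replaces its coordinates $(c,p)$ by $(p,\varepsilon c)$. It preserves the Lagrangian property and the branch-width.

### 2.3. Well-quasi-orders

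A quasi-order is a *well-quasi-order* if every infinite sequence $a_1,a_2,\ldots$ has $i<j$ with $a_i\le a_j$. We use the following two theorems.

**Theorem 2.1** (Oum [7, Theorem 6.1, labeled version]). *Let $Q$ be well-quasi-ordered. Let $N_1,N_2,\ldots$ be Lagrangian chain-groups over $\mathbb F$ of branch-width at most $k$, whose elements are labeled by $Q$. Then for some $i<j$ there is a simple isomorphism from $N_i$ to a minor of $N_j$ under which no label decreases.*

Two vertices of a hypergraph are *adjacent* if some edge contains both. A set of vertices is *connected* if it induces a connected graph under this relation.

**Theorem 2.2** (Robertson and Seymour [9, Section 1]). *Let $Q$ be well-quasi-ordered and let $G_1,G_2,\ldots$ be finite hypergraphs. Suppose that every edge has a label in $Q$, and that its ends are listed as a sequence of at most $k$ distinct vertices. Then there are $i<j$, an injection $\eta:E(G_i)\to E(G_j)$, and pairwise disjoint nonempty connected sets $B_h\subseteq V(G_j)$ for $h\in V(G_i)$, such that the following hold for every $e\in E(G_i)$.*

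1. *The label of $e$ is at most the label of $\eta(e)$.*
2. *If $e$ has ends $(h_1,\ldots,h_m)$, then $\eta(e)$ has ends $(x_1,\ldots,x_m)$ with $x_t\in B_{h_t}$ for all $t$.*

Edges without ends cause no difficulty. Give each of them a private vertex, and record this in its label.

## 3. Networks of Lagrangian chain-groups

### 3.1. Definitions

A *network* $\mathcal N$ consists of a finite set $H$ of *hubs*, a sequence $Z$ of distinct *apices* outside $H$, and a finite set of *gadgets*. A gadget $e$ has

- a sequence $S_e$ of distinct hubs,
- a set $V_e$ of elements, and
- a Lagrangian chain-group $N_e$ on $V_e\cup S_e\cup Z$.

The sets $V_e$ are pairwise disjoint and disjoint from $H\cup Z$. Every hub belongs to some $S_e$. The *hypergraph* of $\mathcal N$ has vertex set $H$ and edges $S_e$.

A *state* is a family of chains $f_e\in N_e$ such that, at each $x\in H\cup Z$,

1. all gadgets containing $x$ give it the same potential, and
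2. the currents of these gadgets at $x$ sum to zero.

Let $V=\bigcup_e V_e$. Restricting the states to $V$ gives a chain-group $N(\mathcal N)$ on $V$.

For a partition $\mathcal P$ of a finite set, let $W(\mathcal P)$ consist of the chains whose potential is constant on each block and whose currents sum to zero on each block. Let $O(Z)$ be this chain-group for the partition of $Z$ into singletons. Thus $O(Z)$ has arbitrary potentials and zero currents.

A gadget $e$ is *free* if $W(\mathcal P)\oplus O(Z)$ is a minor of $N_e$ for every partition $\mathcal P$ of $S_e$.

A gadget $e$ is a *switch* if, for every family $\mathcal P$ of disjoint pairs in $S_e$, the chain-group $N_e$ has a minor of the form $W(\mathcal P)\oplus O(Z)\oplus R$. Here $R$ may be any chain-group on the hubs of $S_e$ not covered by $\mathcal P$.

A *$k$-network* is a network in which $|Z|\le k$, every $S_e$ has at most $k$ terms, every $N_e$ has branch-width at most $k$, and one of the following holds.

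- **(I)** All but at most $k$ gadgets are free.
- **(II)** Every hub belongs to exactly two gadgets, and all but at most $k$ gadgets are switches.

A gadget is *exceptional* if it is not free in case (I), or not a switch in case (II).

### 3.2. Minors

**Lemma 3.1.** *Deleting or contracting an element $v\in V_e$ in $N_e$ has the effect of deleting or contracting $v$ in $N(\mathcal N)$.*

*Proof.* In either order, we take the states in which the specified coordinate vanishes at $v$, and then forget $v$. ∎

Let $\mathcal N$ and $\mathcal N'$ be networks with the same number of apices, which we identify in order. For gadgets $e$ of $\mathcal N$ and $e'$ of $\mathcal N'$, write $e\le e'$ if $|S_e|=|S_{e'}|$ and $N_e$ is simply isomorphic to a minor of $N_{e'}$. The isomorphism must map $S_e$ to $S_{e'}$ in order and fix the apices.

A *model* of $\mathcal N$ in $\mathcal N'$ consists of an injection $\eta$ and sets $B_h$ as in Theorem 2.2, with $e\le\eta(e)$ for every gadget $e$ of $\mathcal N$. The gadgets $\eta(e)$ are *matched*. The other gadgets of $\mathcal N'$ are *unmatched*.

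The hubs of a matched gadget lie in distinct sets $B_h$. This gives the following fact.

$(\ast)$ Every gadget containing two hubs of the same set $B_h$ is unmatched.

**Lemma 3.2.** *If $\mathcal N$ has a model in $\mathcal N'$ and all unmatched gadgets are free, then $N(\mathcal N)$ is simply isomorphic to a minor of $N(\mathcal N')$.*

*Proof.* Replace each matched gadget $\eta(e)$ by its minor isomorphic to $N_e$, and identify the remaining elements with $V_e$.

For an unmatched gadget $g$, let $\mathcal P_g$ be the partition of $S_g$ into its nonempty intersections with the sets $B_h$ and singletons for all other hubs. Replace $N_g$ by its minor $W(\mathcal P_g)\oplus O(Z)$.

Call the resulting network $\mathcal N''$. By Lemma 3.1, it suffices to show that $N(\mathcal N'')=N(\mathcal N)$.

Take a state of $\mathcal N''$. Since $B_h$ is connected, $(\ast)$ shows that the potential is constant on $B_h$. Now add the current equations over all hubs in $B_h$. Each unmatched gadget contributes zero to this sum. So the currents of the matched gadgets at $B_h$ sum to zero. Unmatched gadgets also contribute no current at the apices. Hence the chains of the matched gadgets form a state of $\mathcal N$.

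Conversely, take a state of $\mathcal N$ and use its chains on the matched gadgets. Give every hub in $B_h$ the potential of $h$, and give all other hubs potential zero. Keep the potentials of the apices.

It remains to choose currents in the unmatched gadgets. Let $d(x)$ be the total current of the matched gadgets at a hub $x$. Then $\sum_{x\in B_h}d(x)=0$ for every $h$, and $d$ vanishes outside the sets $B_h$.

Choose a spanning tree of the adjacency graph on $B_h$. By $(\ast)$, each tree edge $xy$ lies in one block of $\mathcal P_g$ for some unmatched gadget $g$. That gadget allows us to add any current $t$ at $x$ together with $-t$ at $y$. Working inward from the leaves, we cancel $d$ at every hub except the root. It also cancels at the root, because its sum over $B_h$ is zero. We obtain a state of $\mathcal N''$ with the required restriction. ∎

**Lemma 3.3.** *Suppose that every hub of $\mathcal N$ and of $\mathcal N'$ belongs to exactly two gadgets. If $\mathcal N$ has a model in $\mathcal N'$ and all unmatched gadgets are switches, then $N(\mathcal N)$ is simply isomorphic to a minor of $N(\mathcal N')$.*

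*Proof.* Let $h$ be a hub of $\mathcal N$, belonging to the gadgets $e$ and $e'$. Choose a shortest path $x_0,\ldots,x_m$ in $B_h$ from the hub of $\eta(e)$ to the hub of $\eta(e')$.

For $1\le t\le m$, let $g_t$ be a gadget containing $x_{t-1}$ and $x_t$. These gadgets are unmatched by $(\ast)$, and they are distinct because the path is shortest. Put $g_0=\eta(e)$ and $g_{m+1}=\eta(e')$. Then the two gadgets containing $x_t$ are exactly $g_t$ and $g_{t+1}$.

Do this for every $h$. For an unmatched gadget $g$, let $\mathcal P_g$ consist of the pairs $\{x_{t-1},x_t\}$ for which $g=g_t$. These pairs are disjoint, since the sets $B_h$ are disjoint and each path uses $g$ at most once.

Replace $N_g$ by a minor $W(\mathcal P_g)\oplus O(Z)\oplus R_g$, and replace each matched gadget as in Lemma 3.2.

A hub on none of the paths belongs only to unmatched gadgets. It occurs only in their summands $R_g$, and these summands involve no other hubs. The equations at such hubs are therefore independent of all other equations, and they have the zero solution.

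Along the path for $h$, the remaining equations say that the potential is constant and that the same current passes through every step. Eliminating the variables of $g_1,\ldots,g_m$ leaves two conditions. The gadgets $g_0$ and $g_{m+1}$ must have equal potentials and opposite currents at their ends of the path. These are precisely the state equations of $\mathcal N$ at $h$.

The equations at the apices are also those of $\mathcal N$. Lemma 3.1 completes the proof. ∎

## 4. Well-quasi-ordering of networks

**Theorem 4.1.** *Let $\mathbb F$ be a finite field and $k$ a constant. Every infinite sequence $\mathcal N_1,\mathcal N_2,\ldots$ of $k$-networks over $\mathbb F$ has a pair $i<j$ such that $N(\mathcal N_i)$ is simply isomorphic to a minor of $N(\mathcal N_j)$.*

*Proof.* Pass to a subsequence in which all networks have

- the same sign $\varepsilon$,
- the same type, (I) or (II),
- the same number of apices, and
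- the same number of exceptional gadgets.

Let $Q$ be the set of all gadgets of these networks. Order $Q$ by the relation $\le$ of Section 3.2, with the additional requirement that comparable gadgets are both exceptional or both not exceptional.

We claim that $Q$ is well-quasi-ordered. Given an infinite sequence in $Q$, we may assume that all its terms have the same number of hubs and the same exceptional status. In each $N_e$, give

- the $t$-th hub the label $(1,t)$,
- the $t$-th apex the label $(2,t)$, and
- every element of $V_e$ the label $0$.

Regard this finite set of labels as an antichain. Theorem 2.1 gives a label-preserving simple isomorphism from an earlier term to a minor of a later term. It maps hubs to hubs and apices to apices, in order. This proves the claim.

Now label each edge of the hypergraph of $\mathcal N_i$ by its gadget, and apply Theorem 2.2. We obtain $i<j$ and a model of $\mathcal N_i$ in $\mathcal N_j$ that maps exceptional gadgets to exceptional gadgets.

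The two networks have equally many exceptional gadgets, so all exceptional gadgets of $\mathcal N_j$ are matched. Lemma 3.2 applies in case (I), and Lemma 3.3 applies in case (II). ∎

## 5. Well-quasi-ordering of skew-symmetric or symmetric matrices

A skew-symmetric or symmetric matrix $M$ is *$k$-assembled* if $N(M)=N(\mathcal N)$ for some $k$-network $\mathcal N$. The next lemma is Lemma 7.2 of [7]. We include a short proof.

**Lemma 5.1.** *Let $M'$ and $M$ be both symmetric or both skew-symmetric. If $N(M')$ is a minor of $N(M)$, then $M'\preceq M$.*

*Proof.* Deletion corresponds to taking a principal submatrix. So we may assume that $M$ is indexed by $U\cup X$ and that $N(M')$ is obtained by contracting $X$.

Every potential $p$ on $U$ occurs in $N(M')$. Hence for every $p$ there is a vector $y$ on $X$ with
$$pM[U,X]+yM[X]=0,$$
and every such $y$ satisfies $pM'=pM[U]+yM[X,U]$.

Let $X_0\subseteq X$ index a basis of the row space of $M[X]$. Because $M[X]$ is symmetric or skew-symmetric, $X_0$ also indexes a basis of its column space. Thus $A=M[X_0]$ is nonsingular.

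We may choose $y$ to be supported on $X_0$. Then $y=-pM[U,X_0]A^{-1}$ on $X_0$, and therefore $M'=(M/A)[U]$. ∎

**Theorem 5.2.** *Let $\mathbb F$ be a finite field and $k$ a constant. Every infinite sequence $M_1,M_2,\ldots$ of $k$-assembled skew-symmetric or symmetric matrices over $\mathbb F$ has a pair $i<j$ with $M_i\preceq M_j$.*

*Proof.* Pass to a subsequence in which all matrices are symmetric or all are skew-symmetric. Then apply Theorem 4.1 and Lemma 5.1. ∎

A matrix of rank-width at most $k$ is $k$-assembled, using one gadget and no hubs. Here is a larger class that can be described directly in terms of matrix entries.

A *link* between two indices $u$ and $v$ is an index whose row is $\pm(e_u-e_v)$, where $e_u$ is the unit vector at $u$. Let $\mathcal C_k$ be the class of skew-symmetric or symmetric matrices $M$ whose index set has a partition $H,P_1,\ldots,P_m$ with the following properties.

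1. $M[H]=0$, and $M[P_a,P_b]=0$ whenever $a\ne b$.
2. Each $M[P_a]$ has rank-width at most $k$.
3. The set $S_a$ of nonzero columns of $M[P_a,H]$ has size at most $k$.
4. $P_a$ contains a link between every two members of $S_a$.

**Corollary 5.3.** *For every $k\ge1$, the class $\mathcal C_k$ is well-quasi-ordered by $\preceq$.*

*Proof.* Use a copy $\hat h$ of each $h\in H$ as a hub. For each $a$, take the gadget $N(M[P_a\cup S_a])$, with the members of $S_a$ renamed to their copies. Its branch-width is at most $2k$.

For each $h\in H$, take a further gadget with the single element $h$, the single hub $\hat h$, and chain-group $W(\{\{h,\hat h\}\})$. This gadget gives $h$ the potential of $\hat h$. It also makes the current of $h$ equal to the total current of the other gadgets at $\hat h$. By property 1, the network has chain-group $N(M)$.

The gadget of $h$ is free, as we see by contracting $h$.

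For the gadget of $P_a$, let $\mathcal P$ be a partition of $S_a$. Choose links forming a spanning tree on each block. Contract these links and delete the rest of $P_a$.

Zero current at a link forces equal potentials at its two hubs. The potential of the link is arbitrary and contributes opposite currents at those hubs. Since $M[S_a]=0$, the resulting minor is $W(\mathcal P)$.

Thus $M$ is $2k$-assembled, and Theorem 5.2 applies. ∎

**Proposition 5.4.** *For every skew-symmetric or symmetric matrix $M=(m_{uv})$ over $\mathbb F$, there is $M^+\in\mathcal C_2$ of the same kind with $M\preceq M^+$.*

*Proof.* Let $H$ be the index set of $M$, with an arbitrary linear order, and put $M^+[H]=0$.

For each pair $u<v$, add a part consisting of a link between $u$ and $v$ and two further indices $s,t$. Set
$$M^+_{st}=1,\qquad M^+_{su}=1,\qquad M^+_{tv}=-m_{uv}.$$

For each $u$ with $m_{uu}\neq0$, which can occur only in the symmetric case, add a part $\{d\}$. Set
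$$M^+_{dd}=-m_{uu}^{-1},\qquad M^+_{du}=1.$$

Complete $M^+$ by symmetry or skew-symmetry, with all other entries zero. Then $M^+\in\mathcal C_2$.

Let $A$ be the principal submatrix on all the indices $s,t,d$. It is block diagonal and nonsingular. In $(M^+/A)[H]$, the block $\{s,t\}$ contributes $m_{uv}$ and $m_{vu}$ in positions $(u,v)$ and $(v,u)$. The block $\{d\}$ contributes $m_{uu}$ in position $(u,u)$. Hence $(M^+/A)[H]=M$. ∎

In particular, $\mathcal C_2$ has unbounded rank-width.

**Remark.** Every skew-symmetric or symmetric matrix is described by a network with at most two hubs per gadget. Use one hub for each index, the gadgets $W(\{\{h,\hat h\}\})$ above, and one gadget without elements for each diagonal entry and each pair of opposite entries. The gadgets for nonzero entries are not free. So Oum's question amounts to dropping conditions (I) and (II) from Theorem 4.1, which our argument does not achieve.

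## 6. Corollaries to matroids and graphs

### 6.1. Matroids

Let $B$ be a matrix over $\mathbb F$ with column set $V$ and row space $R$. The chain-group
$$\widetilde R=\{f:p_f\in R,\ c_f\in R^\perp\}$$
is Lagrangian. Its minors correspond to the minors of the represented matroid, with deletion and contraction exchanged in our choice of coordinates. Its branch-width is one less than that of the matroid [7, Section 8].

Call $B$ a *$k$-attachment* if its columns are partitioned into sets $V_e$, and its rows into a set $H$ and possibly empty sets $T_e$, such that the following hold for every $e$.

1. The columns in $V_e$ vanish outside $T_e\cup S_e$, for some $S_e\subseteq H$ with $|S_e|\le k$.
2. The columns in $V_e$ represent a matroid of branch-width at most $k$.
3. For all distinct $u,v\in S_e$, the set $V_e$ contains a column $\pm(e_u-e_v)$.

**Corollary 6.1.** *For every $k\ge2$, the matroids represented by $k$-attachments over $\mathbb F$ are well-quasi-ordered by minors.*

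*Proof.* We may discard the rows of $H$ that lie in no $S_e$, since they are zero. Use the remaining rows of $H$ as hubs.

For each $e$, append the unit columns $e_u$ for $u\in S_e$ to $B[T_e\cup S_e,V_e]$. Let $R_e$ be the row space of the resulting matrix, and take $\widetilde{R_e}$ as a gadget. Its branch-width is at most $2k$.

Equal potentials at the hubs say that the potentials on all the sets $V_e$ come from one linear combination of the rows of $B$. The current equations say that $Bc^{t}=0$. Thus the network has chain-group $\widetilde R$.

Given a partition $\mathcal P$ of $S_e$, choose columns as in condition 3 that form a spanning tree on each block. Contract them in the matroid and delete the rest of $V_e$. The remaining row space consists of the vectors that are constant on the blocks. The corresponding chain-group is $W(\mathcal P)$.

So every gadget is free, and Theorem 4.1 applies. ∎

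Taking $H=\emptyset$ and one set $V_e$ gives all $\mathbb F$-representable matroids of branch-width at most $k$. Taking single columns $e_u-e_v$, and zero columns for loops, gives all graphic matroids.

### 6.2. Graphs

Let $\mathbb F=GF(2)$. If the adjacency matrices of two graphs satisfy $A(G')\preceq A(G)$, then $G'$ is isomorphic to a pivot-minor of $G$ [7, Section 7].

Call a graph *spaced* if it has maximum degree at most three and any two vertices of degree three are at distance at least three.

**Corollary 6.2.** *Spaced bipartite graphs are well-quasi-ordered by pivot-minors.*

*Proof.* Let $G$ be spaced, with bipartition $(R,C)$. Partition $V(G)$ into the closed neighborhoods of the vertices of degree three and singletons. Use each edge between different parts as a hub. Every hub meets exactly two parts, and every part meets at most three hubs.

For a part $P$, form a tree $G_P$ from $G[P]$ by adding each incident hub as a pendant vertex at its end in $P$. Take the gadget $N(A(G_P))$, swapped at every hub whose end in $P$ lies in $R$. Its branch-width is at most one.

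At a hub $rs$ with $r\in R$ and $s\in C$, the state equations give the hub the potential of $r$ and a current equal to the potential of $s$. Consequently the potential of $r$ is added to the current of $s$, and the potential of $s$ is added to the current of $r$. Hence the network has chain-group $N(A(G))$.

We check that each gadget is a switch. For the empty family of pairs, delete all of $P$. Otherwise the family is a single pair $\{h,h'\}$. Contract the vertices of the path in $G[P]$ joining the ends of $h$ and $h'$, and delete the rest of $P$.

A third hub, if present, is attached to a deleted vertex and so forms a direct summand.

Extend the path by $h$ and $h'$, and assign each pendant vertex to the side of the bipartition opposite its neighbor. Before swapping, the zero currents say that potentials at distance two on this path are equal. The potentials therefore equal some $\alpha$ on the $R$-side and some $\beta$ on the $C$-side, with $\alpha$ and $\beta$ arbitrary.

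After swapping, both $h$ and $h'$ have potential $\alpha$ and current $\beta$. In characteristic two, this is $W(\{\{h,h'\}\})$.

Thus $A(G)$ is $3$-assembled, and Theorem 5.2 applies. ∎

Every bipartite graph is a pivot-minor of a spaced one. To see this, replace a vertex $v$ by a path $v,w,v'$ and distribute its neighbors between $v$ and $v'$. Taking the Schur complement on $\{w,v'\}$ reverses this operation. Repeating the operation reduces all degrees to at most three and lengthens the paths between vertices of degree three.
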